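\documentclass[reqno, 11pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}
\usepackage[text={33pc,605pt},centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Si}{\Sigma}
\newcommand{\cC}{\mathcal{C}_{\infty}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\mean}{\mathbb{E}}
\newcommand{\Mean}{\mathrm{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\Prob}{\mathrm{P}}
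\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title[Green kernel asymptotics without heat kernel estimates]{Green kernel asymptotics for the two-dimensional random conductance model without heat kernel estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of the theorem of Andres, Deuschel and Slowik on the existence and the logarithmic asymptotics of the potential kernel of a random walk among degenerate ergodic conductances on $\bbZ^2$. The proof combines the quenched invariance principle, which defines the limiting constant, with the ergodic theorem and the maximum principle. It needs no Gaussian bounds, no local limit theorem and no parabolic regularity theory. As a by-product, for positive conductances the theorem holds as soon as the conductances and their inverses are integrable.
\end{abstract}

\maketitle

\section{Introduction}

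Let $E_2$ be the set of nearest neighbour edges of $\bbZ^2$, and write $x \sim y$ if $\{x,y\} \in E_2$. An environment is a family $\om \in [0,\infty)^{E_2}$ of \emph{conductances}, and the edges with $\om(e) > 0$ are called \emph{open}. We put $\mu^\om(x) := \sum_{y \sim x} \om(\{x,y\})$ and let $\bbZ^2$ act on environments by the shifts $(\tau_z \om)(\{x,y\}) := \om(\{x+z,y+z\})$. The environment is drawn from a law $\prob$, with expectation $\mean$. We always suppose that the open edges almost surely form exactly one infinite cluster $\cC = \cC(\om)$ and that $\prob[0 \in \cC] > 0$, and we set $\prob_0 := \prob[\,\cdot \mid 0 \in \cC]$.

The \emph{random conductance model} is the continuous-time Markov chain $X = (X_t : t \geq 0)$ on $\cC$ generated by
\begin{align*}
  (\cL^\om f)(x) \;=\; \frac{1}{\mu^\om(x)} \sum_{y \sim x} \om(\{x,y\}) \big(f(y) - f(x)\big).
\end{align*}
Its law when started at $x$ is denoted by $\Prob_x^\om$. By reversibility, the heat kernel $p_t^\om(x,y) := \Prob_x^\om[X_t = y]/\mu^\om(y)$ is symmetric. So is the Green kernel of the walk killed at the exit time $\si_A := \inf\{t \geq 0 : X_t \notin A\}$ of a finite set $A$,
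\begin{align*}
  g_A^\om(x,y) \;:=\; \frac{1}{\mu^\om(y)}\, \Mean_x^\om\bigg[\int_0^{\si_A} \ind_{\{X_t = y\}} \, \md t\bigg].
\end{align*}
For a recurrent walk the Green kernel without killing is infinite. Its place is taken by the \emph{potential kernel}
\begin{align} \label{eq:def_a}
  a^\om(x,y) \;:=\; \lim_{T \to \infty} \int_0^T \big(p_t^\om(0,0) - p_t^\om(x,y)\big)\, \md t, \qquad x,y \in \cC.
\end{align}

For homogeneous walks on $\bbZ^2$, Fourier analysis shows that this limit exists and grows logarithmically, see \cite[Section~12]{Sp76}. For i.i.d.\ conductances, asymptotics of the killed Green kernel appear in \cite[Proposition~3.1]{Ce11}, and quantitative results on percolation clusters in \cite{DG21}. Degenerate ergodic conductances were treated by Andres, Deuschel and Slowik \cite{ADS20}, whose hypotheses are as follows.

\begin{assumption} \label{ass:ADS}
  \begin{enumerate}[(i)]
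  \item $\prob$ is stationary and ergodic under the shifts $(\tau_z)_{z \in \bbZ^2}$.
  \item The open edges form a supercritical i.i.d.\ bond percolation.
  \item For some $p,q \in (1,\infty)$ with $1/p + 1/q < 1$ and all $e \in E_2$, both $\mean[\om(e)^p]$ and $\mean[\om(e)^{-q};\, \om(e) > 0]$ are finite.
  \end{enumerate}
\end{assumption}

We shall work under a weaker assumption.

\begin{assumption} \label{ass:QIP}
  \begin{enumerate}[(i)]
  \item $\prob$ is stationary and ergodic under the shifts $(\tau_z)_{z \in \bbZ^2}$, and $\mean[\mu^\om(0)] < \infty$.
  \item \emph{Quenched invariance principle.} There is a deterministic positive definite matrix $\Si^2$ such that, for $\prob_0$-a.e.\ $\om$, the law of $(n^{-1} X_{n^2 t} : t \geq 0)$ under $\Prob_0^\om$ converges on the Skorohod space to that of a Brownian motion with covariance matrix $\Si^2$.
  \end{enumerate}
\end{assumption}

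Assumption~\ref{ass:ADS} implies Assumption~\ref{ass:QIP}. This is the invariance principle of Deuschel, Nguyen and Slowik \cite[Theorem~1.7, Remark~1.9 and Example~1.11]{DNS18}, with their parameter $\theta$ chosen small. The same result is used in \cite{ADS20} to define $\Si^2$, and with it the constant
\begin{align*}
  \bar g \;:=\; \frac{1}{\pi \sqrt{\det \Si^2}\; \mean\big[\mu^\om(0) \ind_{\{0 \in \cC\}}\big]}.
\end{align*}

Let $|\cdot|$ be the $\ell^1$-norm and $B(z,r) := \{y \in \bbZ^2 : |y-z| < r\}$. For $x \in \bbR^2$ let $\la_n(x)$ be a point of $\cC$ at minimal $|\cdot|$-distance from $nx$. The following statement contains the main theorem of \cite{ADS20}, which is Theorem~1.2 there.

\begin{theorem} \label{thm:main}
  Let Assumption~\ref{ass:ADS}, or only Assumption~\ref{ass:QIP}, hold. Then, for $\prob_0$-a.e.\ $\om$, the limit \eqref{eq:def_a} exists for all $x,y \in \cC$, and
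  \begin{align} \label{eq:main1}
    \lim_{|x| \to \infty,\; x \in \cC} \frac{a^\om(0,x)}{\ln |x|} \;=\; \bar g.
  \end{align}
  Moreover, for every $K = \{x \in \bbR^2 : k_1 \leq |x| \leq k_2\}$ with $0 < k_1 < k_2 < \infty$,
  \begin{align} \label{eq:main2}
    \lim_{n \to \infty}\, \sup_{x \in K} \Big| \frac{1}{\ln n}\, a^\om\big(0, \la_n(x)\big) - \bar g \Big| \;=\; 0.
  \end{align}
\end{theorem}

The asymptotics of the killed Green kernel in \cite[Theorem~1.3]{ADS20} extend in the same way.

\begin{theorem} \label{thm:killed}
  Let Assumption~\ref{ass:QIP} hold. For $\prob_0$-a.e.\ $\om$, every $\de \in (0,1)$ and every $y \in \cC$, there is a function $\rho_y(n) = o(\ln n)$, determined by $\de$ and $\tau_y \om$, with the following property. If $z \in \bbZ^2$, $n \in \bbN$, $y \in B(z,(1-\de)n)$ and $x \in B(z,n) \cap \cC$, then
  \begin{align} \label{eq:killed}
    \Big| g^\om_{B(z,n)}(x,y) - \bar g \ln \frac{n}{|x-y| \vee 1} \Big| \;\leq\; \rho_y(n) + \rho_y\big(|x-y| \vee 1\big).
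  \end{align}
  In particular, $g^\om_{B(z,n)}(y,y)/\ln n \to \bar g$ for fixed $y$ and $z$.
\end{theorem}

\begin{remark}
  (i) \emph{Comparison with the original proof.} In \cite{ADS20} the integrand in \eqref{eq:def_a} is estimated in several time regimes. This requires Gaussian upper bounds \cite{ADS16a}, a local limit theorem and H\"older regularity of the heat kernel \cite{ADS16, ACS21}, and bounds on holes and chemical distances in the cluster \cite{BH09}. We use none of these. Our one input on the model is the invariance principle, which the original proof also needs, since the local limit theorem is derived from it.

  (ii) \emph{First moments.} If $\prob$ is stationary and ergodic, all conductances are positive, and $\om(e)$ and $\om(e)^{-1}$ are integrable, then Assumption~\ref{ass:QIP} holds by \cite{Bi11}. So both theorems apply to this class. It contains environments in which the local limit theorem and the Gaussian upper bound fail, see \cite[Section~5]{ADS16} and \cite[Remark~1.4-(iii)]{ADS20}. In particular, those estimates are not implicit in Assumption~\ref{ass:QIP}.

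  (iii) \emph{Dynamic conductances.} Our argument relies on harmonic functions in a fixed environment. It does not address the separate results on time-dependent conductances in \cite[Section~3]{ADS20}.
\end{remark}

The idea of the proof is the following. A planar walk which is close to Brownian motion surrounds the origin with high probability. By the maximum principle, a non-negative harmonic function on a large ball is then almost constant on a much smaller ball. We apply this twice. The first application is to the difference of the Green kernels of two balls of radii $2n$ and $n$. Its value at the origin is close to a spatial average, which is an expected occupation time, and the invariance principle yields the limit $\bar g \ln 2$. The second application is to the sum of a Green kernel and a limit point of the integrals in \eqref{eq:def_a}. It shows that all limit points grow like $\bar g \ln|x|$, which forces them to coincide.

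The use of surrounding loops together with the maximum principle is well known. The closest precedent is the work of Yadin and Yehudayoff \cite{YY11}, who obtain convergence of the Poisson kernel from planarity and an invariance principle at a single vertex, and who also build loops from four rectangle crossings. Lemmas~\ref{lem:loop} and~\ref{lem:harnack} below are versions of this argument; see \cite[Section~2]{Ch16} and \cite[Section~3.3]{BG22} for related estimates. Passing from a central limit theorem to pointwise asymptotics by a continuity estimate is the scheme of \cite{BH09}. Andres, Slowik and Sokol \cite{ASS25} carry it out for the killed Green kernel away from the diagonal, under moment conditions. They also use occupation times, and the ergodic theorem to vary the starting point. They control exit times by De Giorgi iteration, whereas a truncation suffices in Lemma~\ref{lem:R}. For subsequential limits of potential kernels on general recurrent graphs, and the link between their uniqueness and Harnack inequalities, see \cite{BE21}.

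Section~\ref{sec:proofs} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:killed}. None of the works cited in the preceding paragraph is needed there.

\section{Green kernel asymptotics from the invariance principle} \label{sec:proofs}

Let Assumption~\ref{ass:QIP} hold. We fix $\om$ in a set of full $\prob_0$-measure and mostly drop it from the notation. The meaning of ``large'' may depend on $\om$.

Let $\Si$ be the positive definite square root of $\Si^2$, and let $\|x\|$ be the Euclidean length of $\Si^{-1} x$. Under $\Prob_0$, the process $X^{(r)}_t := r^{-1} \Si^{-1} X_{r^2 t}$ converges in law to a standard planar Brownian motion $W$ as $r \to \infty$. (For non-integer $r$, compare with $\lfloor r \rfloor$.) We use the spatial ergodic theorem \cite[Chapter~6]{Kr85} in the following form. If $F \in L^1(\prob)$ and $S \subset \bbR^2$ is a centred ellipse or an axis-parallel square, then $\prob$-a.s.
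\begin{align} \label{eq:erg}
  \lim_{n \to \infty} \frac{1}{n^2} \sum_{x \in nS \cap \bbZ^2} F(\tau_x \om) \;=\; \operatorname{area}(S)\, \mean[F].
\end{align}
(Squares reduce by inclusion and exclusion to rectangles with a corner at the origin.) Only countably many pairs $(F,S)$ will occur.

\subsection{Proof of Theorem~\ref{thm:main}}

Write $\Delta f := \mu\, \cL f$ for $f \colon \cC \to \bbR$. We call $f$ harmonic on a set if $\Delta f = 0$ there, and superharmonic if $\Delta f \leq 0$ there. Put
\begin{gather*}
  D_r := \{x \in \cC : \|x\| < r\}, \qquad \si_r := \si_{D_r}, \\
  g_r(x) := g_{D_r}(x,0) = g_{D_r}(0,x), \qquad R(r) := g_r(0).
\end{gather*}
The function $g_r$ is non-negative, vanishes outside $D_r$ and is non-decreasing in $r$. By the strong Markov property,
\begin{align} \label{eq:green}
  \Delta g_r = -\ind_{\{0\}} \ \text{ on } D_r, \qquad \Mean_0\big[g_s(X_{\si_r})\big] = R(s) - R(r) \ \text{ for } r \leq s.
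\end{align}
We need the maximum principle in terms of paths.
\begin{itemize}
\item[(MP)] \emph{If $f$ is harmonic on a finite set $U \subset \cC$ and $x \in U$, then there is an open path from $x$ to $\cC \setminus U$ along which $f \geq f(x)$.}
\end{itemize}
Indeed, otherwise the connected component $U'$ of $x$ in $\{f \geq f(x)\}$ would lie in $U$, and optional stopping would give $f(x) = \Mean_x[f(X_{\si_{U'}})] < f(x)$.

The first lemma is where planarity enters.

\begin{lemma} \label{lem:loop}
  For every $\de \in (0,1)$ there is a deterministic $L \geq 4$ such that the following holds for all large $r$. If $f$ is non-negative and superharmonic on $D_{Lr}$ and $\gamma$ is an open path from $D_r$ to $\cC \setminus D_{3r}$, then
  \begin{align*}
    \min_{\gamma} f \;\leq\; (1+\de)\, \Mean_0\big[f(X_{\si_r})\big] \;\leq\; (1+\de)\, f(0).
  \end{align*}
\end{lemma}

\begin{proof}
  Say that a trajectory in $\bbR^2$ \emph{crosses} the rectangle $Q := [-2,2] \times [1,2]$ if, during some compact time interval, it stays in the open strip $\bbR \times (1,2)$ and moves from $\{z_1 < -2\}$ to $\{z_1 > 2\}$. Define crossings of the other three rotations of $Q$ by multiples of $\pi/2$ by rotating this condition.

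  The Brownian motion $W$ visits the disc of radius $1/4$ about $(-3,3/2)$ at arbitrarily large times. From each point of this disc it crosses $Q$ within unit time with probability bounded away from zero. Hence $W$ almost surely crosses $Q$, and likewise the other three rectangles. Choose $L \geq 4$ such that, with probability greater than $1/(1+\de)$, it completes all four crossings before leaving the centred disc of radius $L/2$. For a continuous trajectory this property is stable under small perturbations in the Skorohod topology. So the event $\mathcal{E}_r$ that $X^{(r)}$ has this property satisfies $\Prob_0[\mathcal{E}_r] \geq 1/(1+\de)$ for large $r$.

  The polygonal curve $r^{-1} \Si^{-1} \gamma$ starts in the open unit disc and ends outside $[-2,2]^2$. Suppose that it first reaches the boundary of this square on the top side; the other cases are symmetric. Then it contains an arc in $Q$ joining the bottom of $Q$ to its top. On $\mathcal{E}_r$ this arc meets the crossing of $Q$ by $X^{(r)}$, drawn as a polygonal curve. Two nearest neighbour paths in $\bbZ^2$ which meet have a common vertex, and all vertices of the crossing lie outside $D_r$. Thus the hitting time $H$ of $\gamma \setminus D_r$ satisfies $H < \si_{Lr/2}$ on $\mathcal{E}_r$, while always $H \geq \si_r$.

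  For large $r$ the walk stopped at $\si_{Lr/2}$ remains in $D_{Lr}$, so $f(X_{t \wedge \si_{Lr/2}})$ is a bounded non-negative supermartingale. Therefore
  \begin{equation*}
    f(0) \;\geq\; \Mean_0\big[f(X_{\si_r})\big] \;\geq\; \Mean_0\big[f(X_{H \wedge \si_{Lr/2}})\big] \;\geq\; \Prob_0[\mathcal{E}_r]\, \big(\min_\gamma f\big)^+. \qedhere
  \end{equation*}
\end{proof}

\begin{lemma} \label{lem:harnack}
  Let $\de$ and $L$ be as in Lemma~\ref{lem:loop}, and let $r$ be large.
  \begin{enumerate}[(i)]
  \item If $h$ is non-negative and harmonic on $D_{L^2 r}$, then $|h(x) - h(0)| \leq \de\, h(0)$ for all $x \in D_r$.
  \item If $s \geq Lr$ and $x \in \cC \setminus D_{3r}$, then $g_s(x) \leq 2\, (R(s) - R(r))$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) By (MP), each $x \in D_{Lr}$ is joined to $\cC \setminus D_{3Lr}$ by an open path along which $h \geq h(x)$. Lemma~\ref{lem:loop} at scale $Lr$ gives $h(x) \leq (1+\de) h(0)$. So $f := (1+\de) h(0) - h$ is non-negative and harmonic on $D_{Lr}$. The same argument at scale $r$ gives $f \leq (1+\de) f(0) = (1+\de)\, \de\, h(0)$ on $D_r$, that is, $h \geq (1-\de^2) h(0)$ on $D_r$.

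  (ii) We may assume $g_s(x) > 0$. By (MP) with $U = D_s \setminus \{0\}$, there is an open path from $x$ to $\cC \setminus U$ along which $g_s \geq g_s(x)$. It ends at $0$, because $g_s$ vanishes outside $D_s$. Apply Lemma~\ref{lem:loop} to $g_s$ and the reversed path, and use \eqref{eq:green}.
\end{proof}

Next we identify the constant.

\begin{lemma} \label{lem:R}
  As $n \to \infty$, $R(2n) - R(n) \to \bar g \ln 2$. Consequently, $R(r)/\ln r \to \bar g$ as $r \to \infty$.
\end{lemma}

\begin{proof}
  Fix a rational $\de \in (0,1)$ and an integer $M > 5$. Put $\ve := L^{-2}$, with $L$ from Lemma~\ref{lem:loop}. The function $h_n := g_{2n} - g_n$ is non-negative and harmonic on $D_n$, and $h_n(0) = R(2n) - R(n)$. By the definition of the Green kernel, the expected time spent at $x$ during $[\si_n, \si_{2n})$ under $\Prob_0$ is $\mu(x) h_n(x)$. Let
  \begin{align*}
    V_n := \int_{\si_n}^{\si_{2n}} \ind_{\{X_t \in D_{\ve n}\}}\, \md t, \qquad \psi_n(x) := \Prob_x\big[\si_{2n} \leq M n^2\big].
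  \end{align*}
  The times $t \geq \si_{2n} - Mn^2$ contribute at most $V_n \wedge Mn^2$ to this integral. Taking expectations and using the Markov property at time $t$, we get
  \begin{align*}
    \sum_{x \in D_{\ve n}} \mu(x) h_n(x) \psi_n(x) \;\leq\; \Mean_0\big[V_n \wedge Mn^2\big] \;\leq\; \Mean_0[V_n] \;=\; \sum_{x \in D_{\ve n}} \mu(x) h_n(x).
  \end{align*}
  By Lemma~\ref{lem:harnack}-(i) with $r = \ve n$, it follows that for large $n$,
  \begin{align} \label{eq:sandwich}
    (1-\de)\, h_n(0) \sum_{x \in D_{\ve n}} \mu(x) \psi_n(x) \;\leq\; \Mean_0\big[V_n \wedge Mn^2\big] \;\leq\; (1+\de)\, h_n(0)\, \mu(D_{\ve n}).
  \end{align}
  We divide by $n^2$ and consider the three terms in turn.

  \emph{The right-hand side.} The ellipse $\{\|x\| < \ve\}$ has area $\pi \ve^2 \sqrt{\det \Si^2}$. So \eqref{eq:erg} with $F = \mu^\om(0) \ind_{\{0 \in \cC\}}$ gives $n^{-2} \mu(D_{\ve n}) \to \ve^2/\bar g$.

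  \emph{The left-hand side.} The density of $W_M$ is at most $1/(2\pi M)$, so $W_M$ lies in the centred disc of radius $3$ with probability less than $5/M$. By the invariance principle, the events
  \begin{align*}
    G_k := \Big\{\om : 0 \in \cC \text{ and } \Prob_0^\om\big[\|X_{Mn^2}\| \geq 3n\big] \geq 1 - 5/M \text{ for all integers } n \geq k\Big\}
  \end{align*}
  therefore increase to $\{0 \in \cC\}$, up to a null set. A walk which starts in $D_{\ve n}$ and moves by at least $3n$ has left $D_{2n}$. Hence $\psi_n(x) \geq (1 - 5/M) \ind_{G_k}(\tau_x \om)$ for $x \in D_{\ve n}$ and $n \geq k$. Applying \eqref{eq:erg} with $F = \mu^\om(0) \ind_{G_k}$ and then letting $k \to \infty$, we obtain
  \begin{align*}
    \liminf_{n \to \infty} \frac{1}{n^2} \sum_{x \in D_{\ve n}} \mu(x) \psi_n(x) \;\geq\; \Big(1 - \frac{5}{M}\Big) \frac{\ve^2}{\bar g}.
  \end{align*}

  \emph{The middle term.} Let $V$ be the time spent by $W$ in the centred disc of radius $\ve$ between its first exits from the centred discs of radii $1$ and $2$. Then $V_n/n^2$ is the same functional of $X^{(n)}$. This functional is continuous at almost every Brownian path, because $W$ leaves a closed disc immediately after first hitting its boundary and spends zero time on a given circle. Thus $n^{-2}\, \Mean_0[V_n \wedge Mn^2] \to \Mean[V \wedge M]$.

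  Inserting these three limits into \eqref{eq:sandwich} yields
  \begin{align*}
    (1-\de) \Big(1 - \frac{5}{M}\Big) \limsup_{n \to \infty} h_n(0) \;\leq\; \frac{\bar g}{\ve^2}\, \Mean[V \wedge M] \;\leq\; (1+\de) \liminf_{n \to \infty} h_n(0).
  \end{align*}
  The Green function of $W$ in the centred disc of radius $s$, with pole at $0$, equals $\pi^{-1} \ln(s/\varrho)$ at distance $\varrho$ from $0$. On the unit disc the Green functions for $s = 2$ and $s = 1$ differ by $\pi^{-1} \ln 2$, so $\Mean[V] = \ve^2 \ln 2$. Letting $M \to \infty$ and then $\de \downarrow 0$ proves the first claim. Summing over dyadic scales gives $R(2^k)/k \to \bar g \ln 2$, and the second claim follows since $R$ is monotone.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  For $T > 0$ and $x \in \cC$ let
  \begin{align*}
    u_T(x) \;:=\; \int_0^T \big(p_t(0,0) - p_t(x,0)\big)\, \md t.
  \end{align*}

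  \emph{Step 1: limit points.} Clearly $u_T(0) = 0$. By the strong Markov property at the first visit to $0$, the expected time spent at $0$ up to time $T$ is largest when the walk starts at $0$. So $u_T \geq 0$. Integrating $\partial_t p_t(\cdot,0) = \cL p_t(\cdot,0)$ and using symmetry, we find
  \begin{align*}
    \Delta u_T(x) \;=\; \ind_{\{0\}}(x) - \Prob_0[X_T = x].
  \end{align*}
  The last term tends to $0$ as $T \to \infty$, since $X_T/\sqrt{T}$ has a non-atomic limit law. Moreover, $\Delta u_T \leq 1$ and $u_T \geq 0$ imply $\om(\{x,y\})\, u_T(y) \leq 1 + \mu(x) u_T(x)$ for each open edge $\{x,y\}$ of $\cC$. Induction along open paths from $0$ shows that $\sup_T u_T(x) < \infty$ for every $x$. Hence every sequence $T_j \to \infty$ has a subsequence along which $u_{T_j}$ converges pointwise, and every such limit $u$ satisfies
  \begin{align} \label{eq:fund}
    u \geq 0, \qquad u(0) = 0, \qquad \Delta u = \ind_{\{0\}} \ \text{ on } \cC.
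  \end{align}

  \emph{Step 2: growth.} We show that every solution $u$ of \eqref{eq:fund} satisfies
  \begin{align} \label{eq:growth}
    u(x)/\ln|x| \;\longrightarrow\; \bar g \qquad \text{as } |x| \to \infty,\ x \in \cC.
  \end{align}
  Let $\de$ and $L$ be as in Lemma~\ref{lem:loop}. Given $x \in \cC$ with $\|x\|$ large, put $r := \|x\|/3$ and $s := 4L^2 r$, so that $x \in D_{4r} \setminus D_{3r}$. The function $u + g_s$ is non-negative and harmonic on $D_s$, and its value at $0$ is $R(s)$. Part (i) of Lemma~\ref{lem:harnack} at scale $4r$ and part (ii) at scale $r$ give
  \begin{align*}
    |u(x) - R(s)| \;\leq\; \de R(s) + g_s(x) \;\leq\; \de R(s) + 2\big(R(s) - R(r)\big).
  \end{align*}
  By Lemma~\ref{lem:R}, both $R(s)/\ln|x|$ and $R(r)/\ln|x|$ tend to $\bar g$. Since $\de$ is arbitrary, \eqref{eq:growth} follows.

  \emph{Step 3: existence of the limit.} Let $u$ and $v$ solve \eqref{eq:fund}, let $\eta > 0$, and put $f := v - (1+\eta) u$. The set $U := \{f > 0\}$ is finite by \eqref{eq:growth}. It does not contain $0$, so $f$ is harmonic on $U$, and (MP) shows that $U$ is empty. Letting $\eta \downarrow 0$ gives $v \leq u$, and by symmetry $v = u$. By Step~1, $u_T$ therefore converges pointwise as $T \to \infty$. In other words, $a^\om(0,\cdot)$ exists and is the unique solution of \eqref{eq:fund}, and \eqref{eq:growth} becomes \eqref{eq:main1}.

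  By stationarity, for $\prob_0$-a.e.\ $\om$ this conclusion holds in all the environments $\tau_y \om$, $y \in \cC$. Thus, for all $x, y \in \cC$, the limit
  \begin{align} \label{eq:by}
    b_y(x) \;:=\; a^{\tau_y \om}(0, x-y) \;=\; \lim_{T \to \infty} \int_0^T \big(p_t(y,y) - p_t(x,y)\big)\, \md t
  \end{align}
  exists. Since $p_t(0,y) = p_t(y,0)$, the limit \eqref{eq:def_a} exists as well, and equals $b_0(y) - b_y(0) + b_y(x)$.

  \emph{Step 4: uniformity on $K$.} Cover $K$ by finitely many axis-parallel squares $S$ with rational corners and $|\cdot|$-diameter at most $k_1/2$. By \eqref{eq:erg} with $F = \ind_{\{0 \in \cC\}}$, each $nS$ meets $\cC$ for large $n$. Then, for all $x \in K$, we have $|\la_n(x) - nx| \leq k_1 n/2$, and hence $k_1 n/2 \leq |\la_n(x)| \leq 2 k_2 n$. So \eqref{eq:main2} follows from \eqref{eq:main1}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:killed}}

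This deduction is the one in \cite{ADS20}, and we include it for completeness. Write $B := B(z,n)$ and let $b_y$ be as in \eqref{eq:by}. Since $\Delta b_y = \ind_{\{y\}}$, the function $g_B(\cdot,y) + b_y$ is harmonic on $B \cap \cC$. It agrees with $b_y$ outside $B$, so optional stopping gives
\begin{align} \label{eq:relation}
  g_B(x,y) \;=\; \Mean_x\big[b_y(X_{\si_B})\big] - b_y(x).
\end{align}
Define
\begin{align*}
  \rho_y(n) \;:=\; \bar g \ln \frac{2}{\de} \,+\, \max_{w \in \cC,\; |w-y| \leq 2n} \Big| b_y(w) - \bar g \ln\big(|w-y| \vee 1\big) \Big|.
\end{align*}
Then $\rho_y(n) = o(\ln n)$, by \eqref{eq:main1} in the environment $\tau_y \om$. As $|X_{\si_B} - z| = n$, we have $\de n \leq |X_{\si_B} - y| \leq 2n$. So the expectation in \eqref{eq:relation} differs from $\bar g \ln n$ by at most $\rho_y(n)$. Likewise, $b_y(x)$ differs from $\bar g \ln(|x-y| \vee 1)$ by at most $\rho_y(|x-y| \vee 1)$. This proves \eqref{eq:killed}. \qed

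\end{document}
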